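\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oi}{{\Omega_i}}
\newcommand{\Oe}{{\Omega_e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grag}{\nabla_\Gamma}
\newcommand{\divg}{\operatorname{div}_\Gamma}
\newcommand{\rotg}{\operatorname{curl}_\Gamma}
\newcommand{\Rotg}{\operatorname{\mathbf{curl}}_\Gamma}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Ime}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ht}[1]{\widetilde H(\operatorname{curl},#1)}
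\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A direct justification of generalized impedance boundary conditions\\
for highly conducting scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haddar, Joly and Nguyen on Generalized
Impedance Boundary Conditions (GIBCs) for the 3-D harmonic Maxwell equations:
for $k\le 3$, replacing a conductor of small skin depth $\delta$ by the
condition of order $k$ yields a well-posed problem and an error
$O(\delta^{k+1})$ in $H(\operatorname{curl})$. No asymptotic expansion of the
solution is constructed. We show that the tangential derivatives of the exact
field are bounded uniformly in $\delta$, and deduce from a Riccati equation that
this field itself satisfies the GIBC up to $O(\delta^{k+1})$. One a priori
estimate, in which $\delta$ does not appear, gives the stability of both the
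exact and the approximate problems.
\end{abstract}

\noindent\textbf{Key-words:} GIBC, Maxwell's equations, skin effect, tangential
regularity, Riccati equation.

\section{Introduction}

An electromagnetic wave enters a good conductor only over a short distance, the
skin depth $\delta$. This makes it possible to remove the conductor from the
computational domain and to represent it by a relation between the tangential
electric and magnetic fields on its surface. The simplest such relation is due
to Leontovich, and higher order corrections go back to Rytov (see \cite{SV}).
Antoine, Barucq and Vernhet \cite{ABV} derived conditions of this type by
pseudo-differential calculus.

\medskip
Optimal error estimates for these Generalized Impedance Boundary Conditions were
proved by Haddar, Joly and Nguyen, in \cite{HJN1} for scalar waves and in
\cite{HJN} for Maxwell's equations. They build a two-scale expansion of the
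solution, made of exterior terms and boundary layer profiles, and compare its
truncations with the exact solution and with the approximate one. Stability is
obtained by three contradiction arguments and a compactness theorem proved for
the purpose. Later, Caloz, Dauge and P\'eron \cite{CDP} obtained uniform $L^2$
estimates for the exact problem in a different way, valid for Lipschitz
interfaces, and used them to justify the expansion (see also \cite{CDFP}).
P\'eron \cite{Peron} treats magnetic conductors, again by a two-scale expansion.
Related results are the well-posedness theory of Chaulet \cite{Chaulet} for a
fixed GIBC and the semiclassical parametrix of Vodev \cite{Vodev} for the
interior Maxwell problem. We know of no earlier proof of the theorem of
\cite{HJN} that avoids the expansion.

\medskip
The purpose of this paper is to give such a proof. It rests on two observations.
\begin{itemize}
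\item The first concerns stability. Poynting's identity, together with
reciprocity against the perfect conductor problem, bounds any exterior field in
terms of a weak norm of $n\times E$ and of the complex power entering the
obstacle (Lemma~\ref{lem-fund}). For the true conductor and for each GIBC, the
power absorbs that norm when $\delta$ is small. This replaces the contradiction
arguments and the special compactness theorem.
\item The second concerns consistency. A flow tangent to the interface does not
change the conductivity, so the stability estimate passes to all tangential
derivatives of the exact field (Lemma~\ref{lem-tang}). Near the interface,
Maxwell's equations can then be handled as an ordinary differential system in
the normal variable. The GIBCs are read off from the associated Riccati
equation. This replaces the profiles, the exterior terms and the analysis of the
truncated series.
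\end{itemize}
The individual tools are classical. The duality argument is in the spirit of
Schatz \cite{Schatz}, and the difference quotients are those of Nirenberg
\cite{Nirenberg}. The elimination of the normal components comes from waveguide
theory \cite{MS}. Riccati equations for boundary operators are familiar in
inverse problems, see \cite{LU} and, for Maxwell's equations, \cite{Somersalo}.
From \cite{HJN} we take the boundary conditions, and the idea that their
continuity and coercivity are what turns consistency into an error estimate. No
result of that paper is used.

\medskip
Section~\ref{sec-model} describes the model and lists the standard facts that we
quote. The results are stated in Section~\ref{sec-main}. Section~\ref{sec-unif}
contains the uniform estimates, and Section~\ref{sec-deriv} the derivation of
the GIBCs. The main theorem is proved in Section~\ref{sec-gibc}. Two known
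lemmas are proved in Appendix~\ref{app} for completeness.

\section{Description of the model}\label{sec-model}

\subsection{The transmission problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. The conductor is a domain
$\Oi$ with $\overline\Oi\subset\Omega$, with connected complement and with
$C^\infty$ boundary $\Gamma$. We set $\Oe=\Omega\setminus\overline\Oi$ and call
$n$ the outward unit normal of $\Oe$; on $\Gamma$ it points into $\Oi$. We write
$V_T=n\times(V\times n)$. Given $\omega>0$ and $\eps_r>0$, let
\[
s=i\omega\quad\text{in }\Oe,\qquad
s=i\eps_r\omega+\frac1{\omega\delta^2}\quad\text{in }\Oi .
\]
For an open set $O$, let $\Ht{O}$ be the space of $V\in H(\curl,O)$ whose trace
$V_T$ lies in $L^2_t(\partial O)$, the space of square integrable tangential
fields. The exact field $(E^\delta,H^\delta)\in\Ht{\Omega}^2$ is the solution of
\begin{equation}\label{exact}
\left\{\begin{array}{ll}
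sE^\delta-\curl H^\delta=f,\qquad i\omega H^\delta+\curl E^\delta=0&\text{in }\Omega,\\[4pt]
E^\delta_T-H^\delta\times n=g&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $g\in L^2_t(\partial\Omega)$, and $f\in L^2(\Omega)^3$ has support
disjoint from $\overline\Oi$. For each fixed $\delta$ this solution exists and
is unique \cite[Theorem 4.17]{Monk}. By linearity we assume
$\|f\|_\Omega+\|g\|_{\partial\Omega}\le1$. Here and below $\|\cdot\|_O$ and
$(\cdot,\cdot)_O$ are the norm and the Hermitian product of $L^2(O)$. The
letters $c,C$ denote positive constants independent of $\delta$.

\subsection{Preliminary material}

\paragraph{Geometry.}
Fix $\rho>0$ so small that $x=x_\Gamma+\nu\,n(x_\Gamma)$, with
$x_\Gamma\in\Gamma$ and $|\nu|\le2\rho$, defines smooth coordinates on a
neighborhood of $\Gamma$ which lies in $\Omega$ and does not meet the support of
$f$. The conductor is on the side $\nu>0$. The curvature tensor $\cC=\grag n$ is
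a symmetric map of the tangent plane, with eigenvalues $c_1,c_2$ and orthonormal
eigenvectors $\tau_1$, $\tau_2=n\times\tau_1$. We set $\cH=\frac12(c_1+c_2)I$.
The surface curls
\[
\rotg V=\divg(V\times n),\qquad \Rotg\varphi=\grag\varphi\times n
\]
are adjoint to each other, so that $\Rotg\rotg$ and $-\grag\divg$ are
non-negative.

\paragraph{Standard facts.}
We use the following, where $O$ is a bounded Lipschitz open set with outward
normal $n$. None of them involves a small parameter.
\begin{itemize}
\item[(F1)] \emph{Green's formula} \cite[Chapter 3]{Monk}. The map
$U\mapsto n\times U$ is continuous from $H(\curl,O)$ to
$H^{-1/2}(\partial O)^3$, and for $U,V\in H(\curl,O)$,
\[
\int_O(\curl U\cdot V-U\cdot\curl V)\,dx=\langle n\times U,V_T\rangle_{\partial O}.
\]
On each component of $\partial O$, the bilinear bracket is the integral if both
traces are in $L^2$. On a smooth component it is the $H^{-1/2}$--$H^{1/2}$
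duality if one of the traces is in $H^{1/2}$.
\item[(F2)] The divergence free fields of $\Ht{O}$ are compactly embedded in
$L^2(O)^3$ (\cite{Costabel}, \cite[Chapter 3]{Monk}).
\item[(F3)] If $O$ is smooth, $V\in H(\curl,O)$, $\dv V\in L^2(O)$ and
$V\cdot n=0$ on $\partial O$, then
$\|V\|_{H^1(O)}\le C(\|V\|_O+\|\curl V\|_O+\|\dv V\|_O)$ \cite[Theorem 2.9]{ABDG}.
\item[(F4)] \emph{Hodge decomposition} \cite[Chapter 6]{Warner}. The space
$L^2_t(\Gamma)$ has an orthonormal basis of eigenfields $\varphi_j$ of
$\Rotg\rotg-\grag\divg$, with eigenvalues $\mu_j\ge0$, each of which is a
gradient, a vector curl or a harmonic field. The sum
$\sum_j(1+\mu_j)^m|(\varphi,\varphi_j)_\Gamma|^2$ is equivalent to
$\|\varphi\|^2_{H^m(\Gamma)}$.
\end{itemize}

\section{Statement of the main results}\label{sec-main}

\subsection{The approximate problems}

The approximate field of order $k$ solves
\begin{equation}\label{approx}
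\left\{\begin{array}{ll}
i\omega E_e^{\delta,k}-\curl H_e^{\delta,k}=f,\qquad
i\omega H_e^{\delta,k}+\curl E_e^{\delta,k}=0&\text{in }\Oe,\\[4pt]
E^{\delta,k}_{e,T}-H_e^{\delta,k}\times n=g&\text{on }\partial\Omega,\\[4pt]
E_e^{\delta,k}\times n+\omega\,\cD^{\delta,k}H^{\delta,k}_{e,T}=0&\text{on }\Gamma .
\end{array}\right.
\end{equation}
For $k\le2$ the impedance operators are
\[
\cD^{\delta,0}=0,\qquad \cD^{\delta,1}=\delta\sqrt i,\qquad
\cD^{\delta,2}=\delta\sqrt i+\delta^2(\cH-\cC),
\]
where $\sqrt i=(1+i)/\sqrt2$. The natural third order operator is
\begin{equation}\label{D30}
\cD_0^{\delta,3}=\cD^{\delta,2}+\frac{\delta^3}{2\sqrt i}
\big(\cC^2-\cH^2+\eps_r\omega^2+\grag\divg+\Rotg\rotg\big).
\end{equation}
The third order GIBC of \cite{HJN} uses a regularization of it. With
$A=(1-\delta^2\grag\divg)^{-1}$ and $B=(1+\delta^2\Rotg\rotg)^{-1}$, this is
\begin{equation}\label{D3}
\begin{aligned}
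\cD^{\delta,3}={}&\frac{\delta\sqrt i}2+\delta^2(\cH-\cC)
+\frac{\delta^3}{2\sqrt i}\big(\cC^2-\cH^2+\eps_r\omega^2\big)\\
&+\frac{\sqrt2}4\,\delta\big(A+\delta^2\Rotg\rotg B\big)
+i\,\frac{\sqrt2}4\,\delta\big(B-\delta^2\grag\divg A\big).
\end{aligned}
\end{equation}

\subsection{Well-posedness, error estimates and consistency}

For $k=1,2,3$ let $\cV_E^k=\cV_H^k=\Ht{\Oe}$. For $k=0$ let
\[
\cV_H^0=\{V\in H(\curl,\Oe):V_T|_{\partial\Omega}\in L^2_t(\partial\Omega)\},
\qquad \cV_E^0=\{V\in\cV_H^0:n\times V=0\text{ on }\Gamma\}.
\]
The following is the main theorem of \cite{HJN}.

\begin{theorem}\label{thm-main}
Let $k\in\{0,1,2,3\}$. There are $\delta_k>0$ and $C_k$ such that, for
$0<\delta\le\delta_k$, problem \eqref{approx} has exactly one solution in
$\cV_E^k\times\cV_H^k$, and
\[
\|E^\delta-E_e^{\delta,k}\|_{H(\curl,\Oe)}
+\|H^\delta-H_e^{\delta,k}\|_{H(\curl,\Oe)}\le C_k\,\delta^{k+1}.
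\]
\end{theorem}

We shall deduce it from a statement about the exact field alone.

\begin{theorem}\label{thm-cons}
For every integer $m\ge0$ there is $C_m$ such that, for small $\delta$,
\[
\|H^\delta_T\|_{H^m(\Gamma)}\le C_m,\qquad
\|n\times E^\delta-\omega\,\cD_0^{\delta,3}H_T^\delta\|_{H^m(\Gamma)}\le C_m\,\delta^4 .
\]
\end{theorem}

\section{Uniform estimates}\label{sec-unif}

\subsection{An a priori estimate in the exterior domain}

For a complex number $z$ we set $\ell(z)=\Ree z+\Ime z$. In the next lemma no
condition is imposed on $\Gamma$.

\begin{lemma}\label{lem-fund}
Let $E,H\in\cV_H^0$ satisfy
\[
i\omega E-\curl H=F,\quad i\omega H+\curl E=G\quad\text{in }\Oe,\qquad
E_T-H\times n=h\quad\text{on }\partial\Omega,
\]
and let $P=\langle n\times E,\overline H_T\rangle_\Gamma$. Then, with $C$
depending only on $\Oe$ and $\omega$,
\begin{equation}\label{fund}
\frac\omega2\big(\|E\|_\Oe^2+\|H\|_\Oe^2\big)+\ell(P)\le
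C\big(\|F\|_\Oe^2+\|G\|_\Oe^2+\|h\|_{\partial\Omega}^2
+\|n\times E\|^2_{H^{-1/2}(\Gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: reciprocity.} By Lemma~\ref{lem-solv} with $Z=0$, the perfect
conductor problem
\[
\left\{\begin{array}{l}
i\omega E^*-\curl H^*=\overline E,\qquad i\omega H^*+\curl E^*=0\quad\text{in }\Oe,\\[4pt]
E^*_T=H^*\times n\quad\text{on }\partial\Omega,\qquad n\times E^*=0\quad\text{on }\Gamma
\end{array}\right.
\]
has a solution with
$\|E^*\|_\Oe+\|H^*\|_{H(\curl,\Oe)}+\|E_T^*\|_{\partial\Omega}\le C\|E\|_\Oe$.
Since $H^*$ is a multiple of $\curl E^*$, it is divergence free and
$H^*\cdot n=0$ on $\Gamma$. Apply (F3) in the collar $\{-\rho<\nu<0\}$ to $H^*$
times a cut-off function. This gives
$\|H^*_T\|_{H^{1/2}(\Gamma)}\le C\|E\|_\Oe$. Now subtract Green's formulas for
the pairs $(E,H^*)$ and $(E^*,H)$:
\[
\|E\|_\Oe^2=\int_\Oe(F\cdot E^*-G\cdot H^*)+\int_{\partial\Omega}h\cdot E_T^*
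+\langle n\times E,H_T^*\rangle_\Gamma .
\]
It follows that $\|E\|_\Oe^2$ is bounded by the right-hand side of \eqref{fund}.

\smallskip\noindent
\textbf{Step 2: Poynting's identity.} Green's formula for $(E,\overline H)$ reads
\[
P+\|E_T\|_{\partial\Omega}^2+i\omega\|H\|_\Oe^2
=i\omega\|E\|_\Oe^2+(G,H)_\Oe+(E,F)_\Oe+(E_T,h)_{\partial\Omega}.
\]
Applying $\ell$ and Young's inequality, we get
\[
\ell(P)+\frac\omega2\|H\|_\Oe^2\le
C\big(\|E\|_\Oe^2+\|F\|_\Oe^2+\|G\|_\Oe^2+\|h\|_{\partial\Omega}^2\big).
\]
Together with Step 1, this proves \eqref{fund}.
\end{proof}

\subsection{Stability of the transmission problem}

We need to allow sources $F,G\in L^2(\Omega)^3$ that do not vanish in the
conductor:
\begin{equation}\label{general}
sE-\curl H=F,\quad i\omega H+\curl E=G\quad\text{in }\Omega,\qquad
E_T-H\times n=h\quad\text{on }\partial\Omega .
\end{equation}
Let $w=1$ in $\Oe$ and $w=1/\delta$ in $\Oi$. Then $s/w^2$ is bounded uniformly
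for $\delta\le1$.

\begin{lemma}\label{lem-stab}
There is $\delta_0\in(0,1]$ such that, for $\delta\le\delta_0$, every solution
$(E,H)\in\Ht{\Omega}^2$ of \eqref{general} satisfies
\[
\|wE\|_\Omega+\|H\|_\Omega\le CN,\qquad
N:=\|w^{-1}F\|_\Omega+\|G\|_\Omega+\|h\|_{\partial\Omega}.
\]
\end{lemma}

\begin{proof}
Let $W=\delta^{-2}\|E\|_\Oi^2+\|H\|_\Oi^2$. The tangential traces of $E$ and $H$
are the same on both sides of $\Gamma$, so Green's formula in $\Oi$ gives
\[
P=\overline s\,\|E\|_\Oi^2+i\omega\|H\|_\Oi^2-(G,H)_\Oi-(E,F)_\Oi .
\]
In $\Oi$ we have $\ell(\overline s)=1/(\omega\delta^2)-\eps_r\omega$. Hence
$\ell(P)\ge cW-CN^2$ for small $\delta$. Since $\curl E=G-i\omega H$, the trace
Lemma~\ref{lem-trace} gives
$\|n\times E\|^2_{H^{-1/2}(\Gamma)}\le C\delta\,(W+N^2)$. Therefore
\eqref{fund} yields
\[
\frac\omega2\big(\|E\|_\Oe^2+\|H\|_\Oe^2\big)+cW\le CN^2+C\delta\,W,
\]
and the last term is absorbed when $\delta$ is small.
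\end{proof}

\subsection{Tangential regularity}

\begin{lemma}\label{lem-tang}
For every $m$, the fields $wE^\delta$ and $H^\delta$, written in the coordinates
$(x_\Gamma,\nu)$, are bounded in $L^2(-\rho,\rho;H^m(\Gamma)^3)$ uniformly in
$\delta\le\delta_0$.
\end{lemma}

\begin{proof}
Take finitely many smooth real vector fields $Y_j$ on $\Gamma$ which span every
tangent plane, and a cut-off function $\chi\in C_c^\infty(-2\rho,2\rho)$ equal
to $1$ on $[-\rho,\rho]$. Let $X_j$ be the vector field on $\Omega$ given by
$\chi(\nu)Y_j$ in the coordinates $(x_\Gamma,\nu)$, and by zero elsewhere. It
acts as a derivation on the Cartesian components of a field. Define
\[
\tn{V}_0=\|V\|_\Omega,\qquad \tn{V}_{m+1}=\tn{V}_m+\sum_j\tn{X_jV}_m .
\]
Multiplication by a smooth matrix is bounded for these norms. The flow of $X_j$
preserves $\Oi$ and $\Oe$, so $X_j$ commutes with multiplication by $s$ and by
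$w$. We claim that the solutions of \eqref{general} satisfy
\begin{equation}\label{tang}
\tn{wE}_m+\tn{H}_m\le C_m\big(\tn{w^{-1}F}_m+\tn{G}_m+\|h\|_{\partial\Omega}\big)
\end{equation}
whenever the right-hand side is finite. Since $X_jf=0$, this implies the lemma.

The case $m=0$ is Lemma~\ref{lem-stab}. Assume \eqref{tang} at rank $m$, and let
$\tn{F}_{m+1}$ and $\tn{G}_{m+1}$ be finite. Let $X$ be one of the $X_j$, with
flow $\Phi_t$, and set $V_t=(D\Phi_t)^{\top}\,(V\circ\Phi_t)$. The change of
variables formula for the curl is
\[
\curl V_t=S_t\,(\curl V)_t,\qquad
S_t=\det(D\Phi_t)\,(D\Phi_t)^{-1}(D\Phi_t)^{-\top}=I+t\dot S+O(t^2),
\]
where $\dot S$ is a smooth matrix field. Since $s\circ\Phi_t=s$, we obtain
\[
\begin{aligned}
sE_t-\curl H_t&=F_t+(S_t-I)(F_t-sE_t),\\
i\omega H_t+\curl E_t&=G_t+(S_t-I)(G_t-i\omega H_t).
\end{aligned}
\]
For $V\in L^2$, the quotient $(V_t-V)/t$ tends to $\dot V:=XV+(DX)^\top V$ in
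the sense of distributions as $t\to0$, and in $L^2$ if $XV\in L^2$. Thus, for
fixed $\delta$, the quotients $(E_t-E)/t$ and $(H_t-H)/t$ vanish near
$\partial\Omega$ and solve \eqref{general} with $h=0$ and with sources that
converge in $L^2$ to
\[
\widetilde F=\dot F+\dot S(F-sE),\qquad \widetilde G=\dot G+\dot S(G-i\omega H).
\]
By Lemma~\ref{lem-stab} these quotients are Cauchy in $L^2$, and by the
equations they are Cauchy in $H(\curl,\Omega)$. So $(\dot E,\dot H)$ belongs to
$\Ht{\Omega}^2$ and solves \eqref{general} with data
$(\widetilde F,\widetilde G,0)$. As $s/w^2$ is bounded, \eqref{tang} at rank $m$
gives
\[
\tn{w\dot E}_m+\tn{\dot H}_m\le
C\big(\tn{w^{-1}F}_{m+1}+\tn{G}_{m+1}+\tn{wE}_m+\tn{H}_m\big).
\]
The same bound then holds for $\tn{X(wE)}_m+\tn{XH}_m$. Its last two terms are
controlled by \eqref{tang} at rank $m$, which proves \eqref{tang} at rank $m+1$.
\end{proof}

\section{Derivation of the GIBCs}\label{sec-deriv}

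In this section $(E,H)=(E^\delta,H^\delta)$, and a prime denotes $\partial_\nu$.
By a \emph{tangential operator} we mean a differential operator on tangent
fields of $\Gamma$ whose coefficients are smooth in $(x_\Gamma,\nu)$.

\subsection{The equations for the tangential fields}

Set $J=(1+\nu c_1)(1+\nu c_2)$ and, on the tangent plane, $M=J(I+\nu\cC)^{-2}$.
The eigenvalue of $M$ on $\tau_1$ is
\[
\frac{1+\nu c_2}{1+\nu c_1}=1+\nu(c_2-c_1)+\nu^2c_1(c_1-c_2)+O(\nu^3),
\]
and the eigenvalue on $\tau_2$ is its inverse. Hence
$n\times M\tau=M^{-1}(n\times\tau)$ for tangent $\tau$, and
\begin{equation}\label{taylorM}
M=I+2\nu(\cH-\cC)+2\nu^2\,\cC(\cC-\cH)+O(\nu^3).
\end{equation}
For a field $V$ near $\Gamma$, let $V^\flat=(I+\nu\cC)V_T$. Then
\begin{equation}\label{curl}
J\,(\curl V)\cdot n=\rotg V^\flat,\qquad
M(\curl V)^\flat=n\times\big(\partial_\nu V^\flat-\grag(V\cdot n)\big).
\end{equation}
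Indeed, $V^\flat$ and $V\cdot n$ are the components of the $1$-form $V\cdot dx$
in the coordinates $(x_\Gamma,\nu)$. Evaluating the exterior derivative of this
form on the pair $(\tau_1,\tau_2)$ gives the first identity. Evaluating it on
$(\partial_\nu,\tau)$ gives
\[
\big(\partial_\nu V^\flat-\grag(V\cdot n)\big)\cdot\tau
=\curl V\cdot\big(n\times(I+\nu\cC)\tau\big)=M(\curl V)^\flat\cdot(n\times\tau),
\]
which is the second.

We take as unknowns $u=H^\flat$ and $v=n\times E^\flat$. For $0<|\nu|<2\rho$ the
fields $E$ and $H$ solve homogeneous Helmholtz equations, so they are smooth
there. By \eqref{curl}, the normal components of Maxwell's equations are
\begin{equation}\label{normal}
s\,E\cdot n=J^{-1}\rotg u,\qquad i\omega\,H\cdot n=J^{-1}\divg v .
\end{equation}
Substituting these in the tangential components, we find
\begin{equation}\label{system}
-u'=sM^{-1}v-\frac1{i\omega}\,T_1v,\qquad -v'=i\omega Mu+\frac1s\,T_2u,
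\end{equation}
where $T_1=\grag J^{-1}\divg$ and $T_2=\Rotg J^{-1}\rotg$.

By Lemma~\ref{lem-tang} and \eqref{system}, on each side of $\nu=0$ the fields
$u$ and $v$ are $H^1$ functions of $\nu$ with values in every $H^m(\Gamma)$. By
\eqref{normal} the same is true of $E$ and $H$. Since $E,H\in H(\curl,\Omega)$,
the one-sided limits of $u$ and $v$ at $\nu=0$ agree, and
\[
u(0)=H_T|_\Gamma,\qquad v(0)=n\times E|_\Gamma .
\]

\paragraph{The exterior side.}
For $\nu<0$ the coefficients of \eqref{system} do not depend on $\delta$. So $u$
is bounded in $H^1(-\rho,0;H^m(\Gamma))$ uniformly in $\delta$, and
\begin{equation}\label{u0}
\|u(0)\|_{H^m(\Gamma)}\le C_m .
\end{equation}
This is the first assertion of Theorem~\ref{thm-cons}.

\paragraph{The interior side.}
For $\nu>0$ we introduce the complex skin depth $\lambda$, with
$\lambda^{-2}=i\omega s$, and rescale $v$:
\begin{equation}\label{lambda}
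\lambda=\frac\delta{\sqrt i}\,\big(1+i\eps_r\omega^2\delta^2\big)^{-1/2},
\qquad q=\frac v{i\omega\lambda}.
\end{equation}
For small $\delta$ we have $\delta/2\le|\lambda|\le\delta$ and
$\Ree(1/\lambda)\ge1/(2\delta)$. System \eqref{system} becomes
\begin{equation}\label{scaled}
-\lambda u'=(M^{-1}-\lambda^2T_1)\,q,\qquad -\lambda q'=(M+\lambda^2T_2)\,u .
\end{equation}
By Lemma~\ref{lem-tang}, $u$ and $q$ are bounded in $L^2(0,\rho;H^m(\Gamma))$
for every $m$. By \eqref{scaled}, so are $\delta u'$ and $\delta q'$. This gives
a rough bound, which will be enough:
\begin{equation}\label{rough}
\sup_{0\le\nu\le\rho}\big(\|u(\nu)\|_{H^m(\Gamma)}+\|q(\nu)\|_{H^m(\Gamma)}\big)
\le C_m\,\delta^{-1}.
\end{equation}

\subsection{The Riccati equation}

For any tangential operator $Q$, it follows from \eqref{scaled} that the defect
$d=q-Qu$ satisfies
\begin{equation}\label{defect}
\lambda d'=Q(M^{-1}-\lambda^2T_1)\,d+\cR u,\qquad
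\cR:=Q(M^{-1}-\lambda^2T_1)Q-M-\lambda^2T_2-\lambda Q' .
\end{equation}
We choose $Q=M+\lambda Q_1+\lambda^2Q_2+\lambda^3Q_3$. Then $\cR$ is a
polynomial in $\lambda$ without constant term. For $j=1,2,3$, its coefficient of
$\lambda^j$ is $2Q_j$ plus terms that involve no $Q_l$ with $l\ge j$. These
three coefficients vanish if we define the tangential operators $Q_j$ by
\[
\begin{aligned}
2Q_1&=M',\\
2Q_2&=Q_1'-Q_1M^{-1}Q_1+MT_1M+T_2,\\
2Q_3&=Q_2'-Q_1M^{-1}Q_2-Q_2M^{-1}Q_1+MT_1Q_1+Q_1T_1M .
\end{aligned}
\]
They do not depend on $\delta$, and we shall not need to evaluate $Q_3$. By
\eqref{taylorM} we have $Q_1(0)=\cH-\cC$ and $Q_1'(0)=2\cC(\cC-\cH)$. Since
$2\cC(\cC-\cH)-(\cC-\cH)^2=\cC^2-\cH^2$, we get
\begin{equation}\label{Q0}
Q(0)=I+\lambda(\cH-\cC)+\frac{\lambda^2}2\big(\cC^2-\cH^2+\grag\divg+\Rotg\rotg\big)
+\lambda^3Q_3(0).
\end{equation}

\subsection{The proof of Theorem \ref{thm-cons}}

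With this choice, $Q(M^{-1}-\lambda^2T_1)=I+\lambda L$ and $\cR=\lambda^4K$,
where $L$ and $K$ are tangential operators depending polynomially on $\lambda$.
Let $p$ be a bound for their orders. Equation \eqref{defect} reads
$d'-d/\lambda=Ld+\lambda^3Ku$. We integrate it from $\rho$ back to $\nu$:
\[
d(\nu)=e^{-(\rho-\nu)/\lambda}\,d(\rho)
-\int_\nu^\rho e^{-(t-\nu)/\lambda}\,\big(Ld+\lambda^3Ku\big)(t)\,dt .
\]
Set $[d]_m=\sup_{0\le\nu\le\rho}e^{-\nu/(4\delta)}\|d(\nu)\|_{H^m(\Gamma)}$.
Since $\Ree(1/\lambda)\ge1/(2\delta)$ and
$\int_\nu^\rho e^{-(t-\nu)/(4\delta)}dt\le4\delta$, we obtain from \eqref{rough}
\[
[d]_m\le e^{-\rho/(4\delta)}\|d(\rho)\|_{H^m(\Gamma)}+4\delta\,[Ld+\lambda^3Ku]_m
\le C_m\big(\delta^3+\delta\,[d]_{m+p}\big).
\]
This holds for every $m$. We apply it four times and then use
$[d]_{m+4p}\le C\delta^{-1}$, which follows from \eqref{rough}. The result is
$[d]_m\le C_m\delta^3$, and in particular
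$\|d(0)\|_{H^m(\Gamma)}\le C_m\delta^3$. Hence, in every $H^m(\Gamma)$,
\[
n\times E=i\omega\lambda\,q(0)=i\omega\lambda\,Q(0)H_T+O(\delta^4).
\]
Finally, \eqref{lambda} gives
\[
i\lambda=\delta\sqrt i+\frac{\eps_r\omega^2\delta^3}{2\sqrt i}+O(\delta^5),\qquad
i\lambda^2=\delta^2+O(\delta^4),\qquad
i\lambda^3=\frac{\delta^3}{\sqrt i}+O(\delta^5).
\]
Comparing \eqref{Q0} with \eqref{D30} and using \eqref{u0}, we conclude that
$i\lambda Q(0)H_T=\cD_0^{\delta,3}H_T+O(\delta^4)$ in every $H^m(\Gamma)$. This
proves the theorem.\qed

\section{Analysis of the GIBCs}\label{sec-gibc}

\subsection{Properties of the impedance operators}

\begin{lemma}\label{lem-D}
Let $\delta$ be small. For $k=1,2,3$ and $\varphi\in L^2_t(\Gamma)$,
\begin{equation}\label{sector}
\|\cD^{\delta,k}\varphi\|_\Gamma\le2\delta\|\varphi\|_\Gamma,\qquad
\min\big\{\Ree(\cD^{\delta,k}\varphi,\varphi)_\Gamma,\
\Ime(\cD^{\delta,k}\varphi,\varphi)_\Gamma\big\}\ge\frac\delta{10}\|\varphi\|_\Gamma^2 .
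\end{equation}
For $k=0,1,2,3$ and smooth tangential $\varphi$,
\begin{equation}\label{close}
\|(\cD^{\delta,k}-\cD_0^{\delta,3})\varphi\|_{H^1(\Gamma)}
\le C\delta^{k+1}\|\varphi\|_{H^5(\Gamma)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\delta^2\Rotg\rotg B=I-B$ and $-\delta^2\grag\divg A=I-A$, formula
\eqref{D3} reduces to
\[
\cD^{\delta,3}=\cD^{\delta,2}+\frac{\delta^3}{2\sqrt i}\big(\cC^2-\cH^2+\eps_r\omega^2\big)
+\frac\delta{2\sqrt i}\,(A-B).
\]
In the basis of (F4), $A$ and $B$ are diagonal with entries in $(0,1]$. So they
are uniformly bounded on $H^1(\Gamma)$, and $\|A-B\|\le1$ on $L^2_t(\Gamma)$.
Thus, for $k=1,2,3$ and small $\delta$,
\[
\|\cD^{\delta,k}-\delta\sqrt i\,\|\le\tfrac12\delta+C\delta^2\le\tfrac35\delta .
\]
This implies \eqref{sector}, because $\Ree\sqrt i=\Ime\sqrt i>7/10$. Estimate
\eqref{close} is clear for $k\le2$. For $k=3$, the identity
$(1+x)^{-1}=1-x+(1+x)^{-1}x^2$ gives
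\[
\cD^{\delta,3}-\cD_0^{\delta,3}
=\frac{\delta^5}{2\sqrt i}\big(A(\grag\divg)^2-B(\Rotg\rotg)^2\big),
\]
and \eqref{close} follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}

Write $\cD=\cD^{\delta,k}$. Existence and uniqueness follow from
Lemma~\ref{lem-solv} with $Z=\cD$, thanks to \eqref{sector} when $k\ge1$.

The error $(E,H)=(E^\delta-E_e^{\delta,k},H^\delta-H_e^{\delta,k})$ satisfies
the hypotheses of Lemma~\ref{lem-fund} with $F=G=0$ and $h=0$. On $\Gamma$,
\[
n\times E=\omega\,\cD H_T+r,\qquad r:=n\times E^\delta-\omega\,\cD H^\delta_T .
\]
Theorem~\ref{thm-cons} and \eqref{close} show that
$\|r\|_{H^1(\Gamma)}\le C\delta^{k+1}$.

Let $\eta^2=\|E\|_\Oe^2+\|H\|_\Oe^2$. Since $\curl E=-i\omega H$ and
$\curl H=i\omega E$, the $H(\curl,\Oe)$ norms of $E$ and $H$ are at most
$C\eta$. So it suffices to bound $\eta$. We have
$P=\omega(\cD H_T,H_T)_\Gamma+\langle r,\overline H_T\rangle_\Gamma$. By
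\eqref{sector} and (F1),
\[
\ell(P)\ge\frac\omega{20\,\delta}\|\cD H_T\|_\Gamma^2-C\delta^{k+1}\eta,
\]
where the terms containing $\cD$ are absent if $k=0$. Inequality \eqref{fund}
therefore gives
\[
\frac\omega2\,\eta^2+\frac\omega{20\,\delta}\|\cD H_T\|_\Gamma^2
\le C\big(\|\cD H_T\|_\Gamma^2+\delta^{2k+2}+\delta^{k+1}\eta\big).
\]
For small $\delta$ the first term on the right is absorbed by the left-hand
side, and we obtain $\eta\le C\delta^{k+1}$.\qed

\appendix
\section{Technical lemmas}\label{app}

The first lemma concerns a fixed impedance. Its proof is the usual Fredholm
argument (compare \cite[Chapter 4]{Monk} and \cite[Section 6.1]{HJN}).

\begin{lemma}\label{lem-solv}
Let either $Z=0$, $\cV_E=\cV_E^0$ and $\cV_H=\cV_H^0$, or let
$\cV_E=\cV_H=\Ht{\Oe}$ and let $Z$ be a bounded operator on $L^2_t(\Gamma)$ with
$\Ree(Z\varphi,\varphi)_\Gamma\ge z_*\|\varphi\|_\Gamma^2$ for some $z_*>0$.
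Then, for $F\in L^2(\Oe)^3$ and $h\in L^2_t(\partial\Omega)$, the problem
\[
\left\{\begin{array}{l}
i\omega E-\curl H=F,\qquad i\omega H+\curl E=0\quad\text{in }\Oe,\\[4pt]
E_T-H\times n=h\quad\text{on }\partial\Omega,\qquad
n\times E=\omega ZH_T\quad\text{on }\Gamma
\end{array}\right.
\]
has a unique solution in $\cV_E\times\cV_H$, which depends continuously on
$(F,h)$.
\end{lemma}

\begin{proof}
If $Z\ne0$, the Lax--Milgram lemma shows that $Z^{-1}$ exists, and it also has a
coercive real part. Set $H=(i/\omega)\curl E$. By (F1), the problem is
equivalent to finding $E\in\cV_E$ such that
$a(E,V)=i\omega(F,V)_\Oe+i\omega(h,V_T)_{\partial\Omega}$ for all $V\in\cV_E$,
where
\[
a(E,V)=(\curl E,\curl V)_\Oe-\omega^2(E,V)_\Oe+i\omega(E_T,V_T)_{\partial\Omega}
+i\big(Z^{-1}(n\times E),n\times V\big)_\Gamma .
\]
The last term is omitted if $Z=0$.

The space $\cV_E$ is the direct sum of $\nabla H_0^1(\Oe)$ and of its divergence
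free subspace, and $a$ does not couple the two. On the first,
$a=-\omega^2(\cdot,\cdot)_\Oe$. The second is compactly embedded in $L^2$ by
(F2). Moreover $\Ime a(V,V)$ controls the $L^2$ norms of the tangential traces,
so for large $\gamma$,
\[
\Ree a(V,V)+\gamma\Ime a(V,V)+(1+\omega^2)\|V\|_\Oe^2
\ge\|V\|^2_{H(\curl,\Oe)}+\|V_T\|^2_{\partial\Oe}.
\]
Hence the Fredholm alternative holds, and it remains to prove uniqueness.

If $F=0$ and $h=0$, then $\Ime a(E,E)=0$. So $E_T=0$ on $\partial\Omega$, and
then $H\times n=0$ there. The extension of $(E,H)$ by zero therefore solves the
homogeneous Maxwell equations in the connected open set
$\R^3\setminus\overline\Oi$. It is analytic there and vanishes outside $\Omega$,
so it is zero.
\end{proof}

The second lemma is an additive form of the trace inequality of
\cite[Lemma A.1]{HJN}, which is proved there by local charts and the Fourier
transform.

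\begin{lemma}\label{lem-trace}
For $0<\delta\le\rho$ and $V\in H(\curl,\Oi)$,
\[
\|n\times V\|_{H^{-1/2}(\Gamma)}\le
C\big(\delta^{1/2}\|\curl V\|_\Oi+\delta^{-1/2}\|V\|_\Oi\big).
\]
\end{lemma}

\begin{proof}
Let $\psi\in H^{1/2}(\Gamma)^3$ have norm $1$, and let $\Psi$ be an extension
with $\|\Psi\|_{H^1(\Oi)}\le C$. The traces of $\Psi$ on the surfaces
$\{\nu=t\}$, $0\le t\le\rho$, are uniformly bounded in $L^2$. Hence
$\|\Psi\|_{\{0<\nu<\delta\}}\le C\delta^{1/2}$. Let $\theta=1-\nu/\delta$ in this
layer and $\theta=0$ in the rest of $\Oi$. Then
$\|\theta\Psi\|_\Oi\le C\delta^{1/2}$ and
$\|\curl(\theta\Psi)\|_\Oi\le C\delta^{-1/2}$. Green's formula for the pair
$(V,\theta\Psi)$ gives the stated bound for
$|\langle n\times V,\psi\rangle_\Gamma|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault, Vector
potentials in three-dimensional non-smooth domains, \emph{Math. Methods Appl.
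Sci.} 21 (1998), 823--864.

\bibitem{ABV} X.~Antoine, H.~Barucq and L.~Vernhet, High-frequency asymptotic
analysis of a dissipative transmission problem resulting in generalized
impedance boundary conditions, \emph{Asymptot. Anal.} 26 (2001), 257--283.

\bibitem{CDFP} G.~Caloz, M.~Dauge, E.~Faou and V.~P\'eron, On the influence of
the geometry on skin effect in electromagnetism, \emph{Comput. Methods Appl.
Mech. Engrg.} 200 (2011), 1053--1068; arXiv:2205.05988.

\bibitem{CDP} G.~Caloz, M.~Dauge and V.~P\'eron, Uniform estimates for
transmission problems with high contrast in heat conduction and
electromagnetism, \emph{J. Math. Anal. Appl.} 370 (2010), 555--572;
arXiv:0910.1018.

\bibitem{Chaulet} N.~Chaulet, The electromagnetic scattering problem with
generalized impedance boundary conditions, \emph{ESAIM Math. Model. Numer.
Anal.} 50 (2016), 905--920.

\bibitem{Costabel} M.~Costabel, A remark on the regularity of solutions of
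Maxwell's equations on Lipschitz domains, \emph{Math. Methods Appl. Sci.} 12
(1990), 365--368.

\bibitem{HJN1} H.~Haddar, P.~Joly and H.-M.~Nguyen, Generalized impedance
boundary conditions for scattering by strongly absorbing obstacles: the scalar
case, \emph{Math. Models Methods Appl. Sci.} 15 (2005), 1273--1300.

\bibitem{HJN} H.~Haddar, P.~Joly and H.-M.~Nguyen, Construction and analysis of
approximate models for electromagnetic scattering from imperfectly conducting
scatterers, arXiv:0709.3736 (2007). Journal version: \emph{Math. Models Methods
Appl. Sci.} 18 (2008), 1787--1827. Numbering refers to the arXiv version.

\bibitem{LU} J.~M.~Lee and G.~Uhlmann, Determining anisotropic real-analytic
conductivities by boundary measurements, \emph{Comm. Pure Appl. Math.} 42
(1989), 1097--1112.

\bibitem{MS} N.~Marcuvitz and J.~Schwinger, On the representation of the
electric and magnetic fields produced by currents and discontinuities in wave
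guides.~I, \emph{J. Appl. Phys.} 22 (1951), 806--819.

\bibitem{Monk} P.~Monk, \emph{Finite Element Methods for Maxwell's Equations},
Oxford University Press, 2003.

\bibitem{Nirenberg} L.~Nirenberg, Remarks on strongly elliptic partial
differential equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 649--675.

\bibitem{Peron} V.~P\'eron, Asymptotic modelling of a skin effect in magnetic
conductors, arXiv:2502.07808 (2025).

\bibitem{Schatz} A.~H.~Schatz, An observation concerning Ritz--Galerkin methods
with indefinite bilinear forms, \emph{Math. Comp.} 28 (1974), 959--962.

\bibitem{SV} T.~B.~A.~Senior and J.~L.~Volakis, \emph{Approximate Boundary
Conditions in Electromagnetics}, IEE, London, 1995.

\bibitem{Somersalo} E.~Somersalo, Layer stripping for time-harmonic Maxwell's
equations with high frequency, \emph{Inverse Problems} 10 (1994), 449--466.

\bibitem{Vodev} G.~Vodev, Semiclassical parametrix for the Maxwell equation and
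applications to the electromagnetic transmission eigenvalues, arXiv:2102.08662
(2021).

\bibitem{Warner} F.~W.~Warner, \emph{Foundations of Differentiable Manifolds and
Lie Groups}, Springer, 1983.

\end{thebibliography}

\end{document}
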